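\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\cB}{\overline{B}}
\newcommand{\PartF}{\mathcal{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ind}{\mathbb{I}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Area}{Area}

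\begin{document}

\

\vspace{2cm}

\begin{center}
\LARGE \bf \scshape {From local to global multiple SLE: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.75cm}

\begin{center}
\begin{minipage}{0.85\textwidth} \footnotesize
{\scshape Abstract.}
Take $N$ chordal interfaces in a planar lattice model with a domain Markov property and suitable crossing bounds. A theorem of Karrila says that if initial segments converge to a local multiple $\SLE(\kappa)$, $\kappa \in (0,8)$, then the $N$ entire curves converge, and it describes their limit recursively. We give a shorter proof in the same generality, rough domains included. The Markov property is carried to the limit along a single almost surely convergent sequence. The passage from the disc to a rough domain, for which the original proof relies on a separate paper, is obtained from one area estimate.
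\end{minipage}
\end{center}

\vspace{0.75cm}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

A critical planar lattice model whose boundary condition changes at $2N$ points has $N$ disjoint chordal interfaces. The martingale method, by which a single interface is identified in the limit as a Schramm--Loewner evolution~\cite{Sch,Smi}, often still applies. However, it only describes one interface, and only while that interface keeps away from the arc carrying the other marked points. The process so obtained is the local multiple SLE of~\cite{BBK,Dub,KP}. In general, such local information does not determine the law of the entire curves~\cite[Section~6.2]{Kar19}.

Karrila~\cite[Theorem~5.8]{Kar19} proved that it does determine them for limits of lattice models with a discrete domain Markov property and crossing bounds of Kemppainen--Smirnov type. The limit, which he named the local-to-global multiple SLE, is sampled by growing one curve until it splits the domain and then starting afresh in each of the two pieces. Thus a convergence proof for a given model only needs crossing bounds and the local identification. See~\cite{Kar20,FWY} for later uses of the theorem and its method.

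\subsection{Contributions of this paper}

We give a short proof of this result, stated below as Theorem~\ref{thm: main}. It covers all $\kappa \in (0,8)$, both of Karrila's alternative hypotheses, and convergence both in the disc and in the original domain. Like the original proof, it is an induction on $N$. It is simpler in three respects.

First, there is only one limit to take. We couple the discrete curves so that they converge almost surely, and stop the first one at a distance $\delta_n$ from the boundary arc, where $\delta_n \to 0$ slowly. The induction hypothesis is then applied separately to each realization of the remaining domains. This dispenses with the cutoff functions, the four nested limits and the uniform convergence statements of~\cite[Sections~5.3--5.4]{Kar19}. The Carath\'eodory stability of multiple SLE, which is carried through the induction there, is not needed, and one argument serves for both hypotheses.

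Second, limits must be shown to commute with conformal maps onto rough domains. This is needed even if the original domain is smooth, since the induction produces rough ones. In~\cite{Kar19} it is done by extending the main theorem of~\cite{Kar18}, whose proof rests on an analysis of deep fjords. We prove what is needed directly (Theorem~\ref{thm: images}). The square of the derivative of a bounded conformal map is integrable, and a curve is polynomially unlikely to approach a given boundary point. By Fubini's theorem, the derivative is then under control near the curve.

Third, precompactness and the hitting bound just mentioned both come from one pigeonhole argument in the disc (Theorem~\ref{thm: tight}).

No result of~\cite{Kar18,Kar19} is used. Besides textbook complex analysis and Loewner theory, we quote the one-curve results of Kemppainen and Smirnov~\cite{KS} and of Rohde and Schramm~\cite{RS}, on which the original proof also depends.

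\subsection{Related work}

The theorem and the definition of the limit are due to Karrila~\cite{Kar19}. So are three ideas that we keep: a curve can only be pushed towards the boundary by a curve nested under it; a thick quadrilateral at the tip separates the remaining curves into two groups; and one group is identified by conditioning on the other. Close approximations, and the device of projecting a curve away from the boundary, come from~\cite{Kar18}. Garban, Rohde and Schramm~\cite{GRS}, building on~\cite{KR}, combined an area bound with a boundary hitting estimate to show that SLE in a fixed domain is continuous away from its end points. Step~2 in the proof of Theorem~\ref{thm: images} is a version of their idea that is uniform in the map. The end points are treated by the classical argument behind Lindel\"of's theorem.

We know of no earlier proof in this generality other than that of~\cite{Kar19}. Izyurov~\cite{Izy} gave a self-contained induction for the FK-Ising model. It uses crossing estimates to show that an interface which nearly disconnects the domain soon does disconnect it. In the present setting, a path disconnects nothing before it ends. Another route uses the uniqueness of global multiple SLEs~\cite{BPW,Zha}. It identifies the limit given the pairing of the marked points, and leaves the probabilities of the pairings to be treated separately.

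\subsection{Organization}

The continuum models are defined in Section~\ref{sec: SLE}. The lattice models and the quoted results are in Section~\ref{sec: preli}. Section~\ref{sec: precompactness} treats precompactness and conformal images, and Section~\ref{sec: l2g} the main theorem. In both, the statements precede the proofs. Appendix~\ref{app} contains an elementary lemma on conditional expectations.

\section{Multiple SLE type models}
\label{sec: SLE}

Let $X(\C)$ be the Polish space of oriented plane curves, with the uniform distance minimized over increasing reparametrizations, and let $X(\cD)$ be the subspace of curves in the closed unit disc. Throughout, $\kappa \in (0,8)$ is fixed and $x = (x_1, \ldots, x_{2N})$ denotes distinct points of $\bdry \D$ in counterclockwise order.

A \emph{marked domain} $(\Lambda; p)$ is a bounded simply-connected domain with distinct prime ends $p_1, \ldots, p_{2N}$ in counterclockwise order. A \emph{uniformization} is a conformal map $f$ from $\D$ onto $\Lambda$; the prime ends then correspond to a configuration $x$. For a curve $\eta$ in $\cD$, we say that $f(\eta)$ is \emph{well defined} if $f$ has a radial limit at each point of $\eta \cap \bdry \D$ and $f \circ \eta$, defined using these limits, is continuous.

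\subsection{Local multiple SLE}

We fix partition functions $\PartF_N$, either for all $N$ or for all $N$ up to some bound, which is then in force throughout. These are positive functions on $\{v_1 < \ldots < v_{2N}\}$ that are M\"obius covariant with weight $\frac{6-\kappa}{2\kappa}$ in each variable and satisfy
\[
\Big[ \frac{\kappa}{2} \partial_j^2 + \sum_{i \ne j} \Big( \frac{2}{v_i - v_j} \partial_i - \frac{(6-\kappa)/\kappa}{(v_i - v_j)^2} \Big) \Big] \PartF_N = 0, \qquad 1 \le j \le 2N.
\]
Let $\psi : \D \to \bH$ be a M\"obius map with pole on the arc $(x_{2N}, x_1)$. A \emph{localization neighbourhood} is a closed neighbourhood $U$ of $x_1$ in $\cD$ that contains no other marked point and for which $\psi(U)$ is a compact hull. Its \emph{exit time} is the hitting time of $\overline{\D \setminus U}$. The \emph{local multiple SLE} from $x_1$, up to the exit time of $U$, is the preimage under $\psi$ of the Loewner trace driven by $W$, where $W_0 = \psi(x_1)$, $V^i_0 = \psi(x_i)$, and
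\begin{equation}
\label{eq: SDE}
\ud W_t = \sqrt{\kappa} \, \ud B_t + \kappa \, \partial_1 \log \PartF_N (W_t, V^2_t, \ldots, V^{2N}_t) \, \ud t, \qquad \ud V^i_t = \frac{2 \, \ud t}{V^i_t - W_t}.
\end{equation}
Its law does not depend on $\psi$. For $N = 1$ it is the chordal $\SLE(\kappa)$ from $x_1$ to $x_2$, stopped at the same exit time. See~\cite{Dub,KP}.

\subsection{Local-to-global multiple SLE}
\label{subsec: def}

Consider curves $\gamma = (\gamma_1, \ldots, \gamma_N)$ in $\cD$, where $\gamma_j$ runs from $x_{2j-1}$ to a marked point of even index. Let $J$ be the closed counterclockwise arc from $x_2$ to $x_{2N}$, a single point if $N = 1$. Write
\[
\lambda = \text{$\gamma_1$ up to its first visit to $J$}, \qquad z = \text{the tip of $\lambda$}, \qquad \theta = \text{the rest of $\gamma_1$}.
\]
We call $\theta, \gamma_2, \ldots, \gamma_N$ the \emph{remaining curves} and label them $1, 2, \ldots, N$.

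Put $J^+ = [x_2, z)$ and $J^- = (z, x_{2N}]$. If $J^\pm$ is nonempty, it borders a single component $D^\pm$ of $\D \setminus \lambda$, which is simply-connected. We mark $D^\pm$ with the points $x_i \in J^\pm$. If $z$ is a marked point of even index, both arcs contain an even number of them. If $z$ is not a marked point, one arc contains an even number and the other an odd number. We then speak of the \emph{even side} and the \emph{odd side}, and on the odd side we also mark the prime end at $z$ where $J^\pm$ terminates. This point counts as odd, and the others keep their parities.

\begin{defn}[{\cite[Section~2.2]{Kar19}}]
\label{def: l2g}
The \emph{local-to-global multiple SLE} is a family of laws $\mu_x$ of curves $\gamma$ as above, with the following properties.
\begin{itemize}
\item[1)] For $N = 1$, $\mu_x$ is the chordal $\SLE(\kappa)$.
\item[2)] The family is covariant under M\"obius maps of $\D$ and under cyclic relabellings that preserve parity. If $f$ uniformizes a marked domain $(\Lambda; p)$ and has radial limits at the corresponding points $x$, then $f(\gamma)$ is $\mu_x$-almost surely well defined. Its law is called the local-to-global multiple SLE in $(\Lambda; p)$.
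\item[3)] For each small $\delta > 0$, the curve $\gamma_1$ stopped on reaching distance $\delta$ from $J$ is the local multiple SLE stopped in the same way.
\item[4)] Let $N \ge 2$. If $\kappa \le 4$, then almost surely $\lambda = \gamma_1$. If $\kappa > 4$, then almost surely $z$ is not a marked point. Given $\lambda$, the remaining curves (without $\theta$, if $\lambda = \gamma_1$) form independent local-to-global multiple SLEs in $D^+$ and $D^-$.
\end{itemize}
\end{defn}

The segments in~(3) tend to $\lambda$ as $\delta \downarrow 0$, and each of $D^\pm$ carries fewer than $N$ curves. Hence there is at most one such family. Its existence is part of the main theorem.

\section{Preliminaries}
\label{sec: preli}

\subsection{Lattice models}

Let $\Gamma_n$ be connected, locally finite graphs embedded in the plane, such that the longest edge of $\Gamma_n$ in any given bounded set has length tending to zero. A \emph{discrete domain} on $\Gamma_n$ is a bounded simply-connected domain bounded by edges of $\Gamma_n$, together with $2N$ marked edges in counterclockwise order, each joining a boundary vertex to an interior one. Its marked prime ends are those where these edges land. Its uniformizations extend continuously to $\cD$.

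A \emph{discrete curve model} declares some discrete domains \emph{admissible}. To each of them it assigns a law $\PR$ of $N$ disjoint simple lattice paths which pair up the marked edges and meet the boundary only at their ends. The $j$th path starts from $p_{2j-1}$. The pairing is called the \emph{link pattern}, and $\PR_\alpha$ is $\PR$ conditioned on a link pattern $\alpha$ of positive probability.

The model has \emph{alternating boundary conditions} if shifting the labels of the marked edges by two preserves admissibility and merely relabels the paths. It has the \emph{discrete domain Markov property} (DDMP) if the following hold, all domains that arise being admissible.
\begin{itemize}
\item[i)] Condition on the first $k$ edges of a path, counted from either end. What remains is the model in the domain slit along the first $k-1$ of them, with the $k$th as a new marked edge.
\item[ii)] Condition on an entire path. The paths on its two sides are independent samples of the model in the two subdomains, where the marked edges keep their parities.
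\end{itemize}
By iteration, (ii) also applies to conditioning on several entire paths.

\subsection{Approximations of planar domains}

Marked domains $(\Lambda_n; p^n)$ \emph{converge} to $(\Lambda; p)$ if they are uniformly bounded and there are uniformizations with $f_n \to f$ locally uniformly and $x^n \to x$. This is Carath\'eodory convergence. It implies $f_n^{-1} \to f^{-1}$ locally uniformly in $\Lambda$.

We call the convergence \emph{close} if for each $i$ there is a point $a \in \C$ with this property: for every $r > 0$, some $w_r \in \Lambda$ is joined to the prime end $p^n_i$ by a path in $\Lambda_n \cap B(a,r)$, for all large $n$. The close approximations of~\cite{Kar18,Kar19} satisfy this, with $a$ the radial limit at $p_i$.

By a \emph{convergent sequence} we mean admissible domains on $\Gamma_n$ that converge to a marked domain, with a choice of $f_n \to f$ as above. The index $n$ runs through any infinite set, and the sequence is \emph{full} if this set contains all large integers. We write $\gamma^n = (\gamma^n_1, \ldots, \gamma^n_N)$ for the random paths \emph{pulled back to the disc}. The lattice paths themselves are thus $f_n(\gamma^n)$.

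We shall use a standard consequence of Beurling's estimate and Koebe's distortion theorem (see~\cite{Law,Pom}). If $g$ is conformal on $\D$ and $\beta$ is a path in $g(\D)$, then
\begin{equation}
\label{eq: Beurling}
\diam g^{-1}(\beta) \le C \big( \diam \beta \, / \, |g'(0)| \big)^{1/2}
\end{equation}
with an absolute constant $C$. In particular, along a convergent sequence the diameters of the pulled-back edges tend to zero uniformly.

\subsection{Results on a single curve}

A \emph{boundary quadrilateral} $Q$ of a simply-connected domain is the region between two disjoint cross cuts $S_0$ and $S_2$. Its other two sides $S_1$ and $S_3$ are arcs of prime ends. Its \emph{modulus} $m(Q)$ is the extremal distance from $S_0$ to $S_2$ in $Q$, and a \emph{crossing} is a subcurve joining $S_0$ and $S_2$ in $Q$.

A family of random simple chordal curves satisfies \emph{condition (C)} if for every $\eps > 0$ there is $M$ with the following property. Stop any curve of the family at a stopping time. Let $Q$ be a boundary quadrilateral of the slit domain that does not separate the tip from the target and has $m(Q) \ge M$. Then, given the past, the rest of the curve crosses $Q$ with probability at most $\eps$. For lattice paths, it suffices to stop at vertices~\cite[Remark~2.9]{KS}.

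\begin{thm}[Kemppainen and Smirnov]
\label{thm: KS}
Suppose that a family of curves satisfies condition (C).
\begin{itemize}
\item[a)] There are $K_0, \Delta_0 > 0$ with the following property. Let $\eta$ be the rest of one of the curves after a stopping time, conditioned on the past and mapped conformally to a bounded domain $\Omega$ with locally connected boundary. Let $\zeta \notin \Omega$ and $0 < r < R$. If one of the two boundary arcs of $\Omega$ between the end points of $\eta$ is disjoint from $\cB(\zeta, R)$, then $\eta$ meets $\cB(\zeta, r)$ with probability at most $K_0 (r/R)^{\Delta_0}$.
\item[b)] The conformal images of the curves in $(\D; -1, 1)$ are tight in $X(\cD)$. Almost surely, a weak limit of them visits $1$ only at its end, and its hulls seen from $1$ grow strictly.
\end{itemize}
\end{thm}

Here and below, limit curves are parametrized without intervals of constancy. Part~(b) is contained in~\cite[Theorem~1.5]{KS}. For~(a), note that the curves $\eta$ again satisfy (C). By~\cite[Proposition~2.6]{KS}, (C) is equivalent to a power-law bound on unforced annulus crossings. In~(a) every crossing of the annulus is unforced, since a path running alongside the given arc avoids the annulus.

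From~\cite{RS} we need the following facts. Chordal $\SLE(\kappa)$ in $\D$ is a continuous curve, which reaches its target exactly at its end. For $\kappa \le 4$ it meets $\bdry \D$ only at its end points. For $\kappa > 4$ it swallows each boundary point other than the target in finite time, and so it meets $\bdry \D$ on both sides of the target, arbitrarily close to it.

\subsubsection*{\textbf{Standing assumptions}}
From now on, we have a discrete curve model on each $\Gamma_n$, with alternating boundary conditions and the DDMP. The family of all their \emph{one-curve} laws satisfies condition (C).

\section{Precompactness and conformal images}
\label{sec: precompactness}

\subsection{Statements of the theorems}

\begin{thm}
\label{thm: tight}
Fix $N$.
\begin{itemize}
\item[A)] There are $K, \Delta > 0$ with the following property. Let $\eta$ be the $j$th path in an admissible domain with $2N$ marked edges, pulled back to $\cD$ by any uniformization. Let $\zeta \in \bdry \D$ and $0 < r < R$. If the link pattern $\alpha$ puts both end points of $\eta$ outside $\cB(\zeta, R)$, then
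\begin{equation}
\label{eq: hit}
\PR_\alpha [ \, \eta \text{ meets } \cB(\zeta, r) \, ] \le K (r/R)^\Delta.
\end{equation}
The same holds, given the past, for the rest of the path after a stopping time, pulled back by any uniformization of the slit domain.
\item[B)] The individual paths under the measures $\PR_\alpha$ satisfy condition (C).
\item[C)] For a convergent sequence, the curves $\gamma^n$ are tight in $X(\cD)^N$. In any subsequential limit, almost surely, $\gamma_1$ visits $\{x_2, \ldots, x_{2N}\}$ only at its end, and its hulls seen from its terminal point grow strictly.
\end{itemize}
\end{thm}

In the next theorem, the maps $g_n$ need not be uniformizations of the discrete domains.

\begin{thm}
\label{thm: images}
Suppose that $\gamma^n \to \gamma$ weakly along a convergent sequence. Let $g_n \to g$ be locally uniformly convergent conformal maps of $\D$, with $g_n$ uniformly bounded and continuous on $\cD$. Assume that the convergence of the domains $g_n(\D)$, marked at the images of $x^n$, is close. Then $g(\gamma)$ is almost surely well defined, it is a measurable function of $\gamma$, and $g_n(\gamma^n) \to g(\gamma)$ weakly in $X(\C)^N$.
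\end{thm}

\subsection{Proof of Theorem~\ref{thm: tight}}

\begin{proof}[Proof of part (A)]
Condition on $\alpha$ and on the past, and pull all paths back to the disc. Consider those with both end points on the arc $I = \bdry \D \setminus \cB(\zeta, R)$; one of them is $\eta$. Each spans the subarc of $I$ between its end points. List them as $\eta_1, \eta_2, \ldots$ by increasing length of this subarc; the order is deterministic. By planarity, any other path with an end point in the subarc of $\eta_k$ is some $\eta_i$ with $i < k$.

Let $r_k = R (r/R)^{k/N}$ for $0 \le k \le N$. If $\eta$ meets $\cB(\zeta, r)$, there is a least $k$ such that $\eta_k$ meets $\cB(\zeta, r_k)$. Fix $k$, condition on all the paths except $\eta_k$, and suppose that $\eta_i$ avoids $\cB(\zeta, r_i)$ for every $i < k$. By DDMP~(ii), $\eta_k$ is then a conformal image of a one-curve model, or of the rest of one after a stopping time. One boundary arc of its domain consists of pieces of $I$ and of paths $\eta_i$ with $i < k$, so it avoids $\cB(\zeta, r_{k-1})$. By Theorem~\ref{thm: KS}(a), $\eta_k$ meets $\cB(\zeta, r_k)$ with conditional probability at most $K_0 (r/R)^{\Delta_0/N}$. Summing over $k$ gives~\eqref{eq: hit} with $K = N K_0$ and $\Delta = \Delta_0 / N$.
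\end{proof}

\begin{proof}[Proof of part (B)]
We compare quadrilaterals with annuli, as in~\cite{KS}. Let $Q$ be as in condition (C), with the tip and the target on the side of $S_0$. Uniformize the slit domain so that $0 \in S_0$. In the disc, let $d = \diam S_2$, and let $L$ be a shortest segment from $\overline{S_0}$ to $\overline{S_2}$, of length $\ell$.

A cross cut $\sigma$ of $Q$ from $S_1$ to $S_3$ separates $S_2$ from $S_0$, so it meets $L$. Also $\diam \sigma \ge d/2$. Indeed, either $\diam \sigma \ge 1$, or the side of $\sigma$ not containing $0$ lies within distance $\diam \sigma$ of an end point of $\sigma$. Thus $\sigma$ has length at least $d/2$ inside the $(d/2)$-neighbourhood of $L$, whose area is $d\ell + \pi d^2/4$. These cross cuts have extremal length $1/m(Q)$, and therefore
\[
m(Q) \le 4 \ell / d + \pi.
\]
Let $\zeta$ be an end point of $S_2$. Every crossing of $Q$ meets $\cB(\zeta, d)$. The disc $\cB(\zeta, \ell/2)$ misses $\overline{S_0}$, so it contains neither the tip nor the target. For large $m(Q)$, part~(A) bounds the crossing probability by $K (2d/\ell)^\Delta \le K \big( 8/(m(Q) - \pi) \big)^\Delta$.
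\end{proof}

\begin{proof}[Proof of part (C)]
Given $\alpha$, the end points of $\gamma^n_j$ converge to distinct points, so they can be sent to $-1$ and $1$ by convergent M\"obius maps. By~(B) and Theorem~\ref{thm: KS}(b), each $\gamma^n_j$ is tight under $\PR_\alpha$. There are finitely many $j$ and $\alpha$, so $\gamma^n$ is tight, and every subsequential limit is a mixture of subsequential limits of the conditional laws. For these, Theorem~\ref{thm: KS}(b) gives the claims on the hulls and the terminal point. The bound~\eqref{eq: hit} passes to the limit for open discs. Letting $r \downarrow 0$ shows that $\gamma_1$ avoids the marked points other than its end points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: images}}

The link pattern can be read from the end points. Hence its probabilities converge, and so do the conditional laws given any pattern of positive limiting probability. We may thus condition on the pattern. By Skorokhod's theorem, assume that $\gamma^n \to \gamma$ almost surely. It suffices to show, for fixed $j$, that $g_n(\gamma^n_j) \to g(\gamma_j)$ in probability.

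We work in the strip $\Sigma = \{ |\im u| < 1 \}$. Its closure, with $\pm \infty$ added, is given the topology of $\cD$. Choose conformal maps $\chi_n, \chi : \Sigma \to \D$ that take $\pm \infty$ to the end points of $\gamma^n_j$ and $\gamma_j$, respectively, and differ by M\"obius maps tending to the identity. Set
\[
h_n = g_n \circ \chi_n, \qquad h = g \circ \chi, \qquad \eta_n = \chi_n^{-1}(\gamma^n_j), \qquad \eta = \chi^{-1}(\gamma_j).
\]
For a finite point $\xi \in \bdry \Sigma$, the map $u \mapsto \tanh \frac{\pi}{4} (u - \re \xi)$ takes $\Sigma$ onto $\D$, $\pm \infty$ to $\pm 1$, and $\xi$ to $i$ or $-i$. It is $2$-Lipschitz. So~\eqref{eq: hit} gives
\begin{equation}
\label{eq: strip}
\PR [ \, \eta_n \text{ meets } B(\xi, r) \, ] \le C r^\Delta \qquad \text{for all } n, \ \xi \text{ and } r > 0.
\end{equation}
By Fatou's lemma, the same holds for $\eta$. For $0 < s < 1/2$, let $\Sigma_s = \{ |\im u| \le 1 - s \} \cup \{ \pm \infty \}$, and let $P_s$ be the vertical projection of the closed strip onto $\Sigma_s$.

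\subsubsection*{\textbf{Step 1: uniform convergence on $\Sigma_s$}}

We claim that $h$ is continuous on $\Sigma_s$, with suitable values at $\pm \infty$, and that $h_n \to h$ uniformly there. Only the two ends are at issue, and we consider $-\infty$.

Take $a$ and $w_r$ from the definition of closeness, and let $C_0$ bound all the functions $|h_n - a|$. Fix $r < C_0$. For large $n$, there is a path $\beta_n$ in $\Sigma$ from $-\infty$ to $h_n^{-1}(w_r)$ on which $|h_n - a| < r$. Since $h_n^{-1}(w_r)$ converges, there is $T_r$ such that, for large $n$ and all $u \in \Sigma_s$ with $\re u < -T_r$, the path $\beta_n$ crosses the square $\{ v \in \Sigma : |\re v - \re u| < 1 \}$ from left to right.

Brownian motion from $u$ leaves this square through the top with probability at least $c = c(s) > 0$, and likewise through the bottom. One of these two events forces it to hit $\beta_n$. As $\log |h_n - a|$ is subharmonic, we get
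\[
|h_n(u) - a| \le r^{c} C_0^{1-c} \qquad \text{for } u \in \Sigma_s, \ \re u < -T_r, \ n \text{ large}.
\]
The same bound follows for $h$. Since $r$ is arbitrary, the claim holds with $h(-\infty) = a$. Consequently, for each $s$,
\begin{equation}
\label{eq: projected}
h_n (P_s \eta_n) \to h (P_s \eta) \qquad \text{almost surely in } X(\C).
\end{equation}

\subsubsection*{\textbf{Step 2: the area estimate}}

Let $b(s)$ be the supremum of $|h'(P_s u)|$ over $u \in \eta \setminus \Sigma_s$, and $b(s) = 0$ if there is no such $u$. For $w \in \Sigma$, let $\xi(w)$ be a nearest point of $\bdry \Sigma$, and define the random set
\[
E_s = \{ w \in \Sigma \; : \; \eta \text{ meets } B(\xi(w), 4s) \}.
\]
If $u \in \eta \setminus \Sigma_s$, every point of the disc $B(P_s u, s) \subset \Sigma$ is within $2s$ of both $u$ and $\bdry \Sigma$. So this disc lies in $E_s$. The mean value inequality for $|h'|^2$, Fubini's theorem and~\eqref{eq: strip} yield
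\[
\EX [ b(s)^2 ] \le \frac{1}{\pi s^2} \int_\Sigma |h'(w)|^2 \, \PR [ w \in E_s ] \, \ud^2 w \le C s^{\Delta - 2} \Area h(\Sigma).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq: area}
\EX \int_0^s b(t) \, \ud t \le C s^{\Delta/2} \big( \Area h(\Sigma) \big)^{1/2}.
\end{equation}
Integrating along a vertical segment, we have $|h(P_{s'} u) - h(P_s u)| \le \int_{s'}^s b(t) \, \ud t$ for all $u \in \eta$ and $s' < s$. Hence, almost surely, the continuous curves $h(P_s \eta)$ converge uniformly as $s \downarrow 0$. A limit of the bounded function $g$ along a path to a boundary point is also its radial limit, by Lindel\"of's theorem. So the limit curve is $g(\gamma_j)$, which is therefore well defined and measurable. Its expected distance from $h(P_s \eta)$ is at most the right-hand side of~\eqref{eq: area}.

The same computation bounds the expected distance of $g_n(\gamma^n_j) = h_n(\eta_n)$ from $h_n(P_s \eta_n)$. The areas of $h_n(\Sigma)$ are uniformly bounded, so both errors are $O(s^{\Delta/2})$, uniformly in $n$. Together with~\eqref{eq: projected}, this proves the convergence in probability. \qed

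\section{The local-to-global theorem}
\label{sec: l2g}

\subsection{Statement of the main theorem}

\subsubsection{\textbf{Assumptions on the discrete curve models}}

The following correspond to Assumptions~5.1, 5.4, 5.5 and~5.6 of~\cite{Kar19}, in this order.

\begin{ass}
\label{ass: local}
For every full convergent sequence, every $\psi$ and every localization neighbourhood $U$, the driving function of $\psi(\gamma^n_1)$ converges weakly, in the locally uniform topology, to the process $W$ of~\eqref{eq: SDE}. Both are stopped on exiting $U$.
\end{ass}

In~\cite{Kar19} this is assumed at every marked point, and the stopping is done slightly later, at a continuous modification of the exit time. Either convention may be used, since we only need that the stopping does not occur before the exit time.

\begin{ass}
\label{ass: approx}
Every marked domain whose marked prime ends have radial limits is the close limit of a full convergent sequence of domains contained in it.
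\end{ass}

\begin{ass}
\label{ass: no visits}
For every full convergent sequence and all $\delta', \eps > 0$, there is $\delta > 0$ such that for large $n$ the following event has probability less than $\eps$: some $\gamma^n_j$ comes within distance $\delta$ of $\bdry \D$ at a point farther than $\delta'$ from its own end points.
\end{ass}

\begin{ass}
\label{ass: C'}
For every $N$ and $\eps > 0$ there is $M$ with the following property. Let $Q$ be a boundary quadrilateral of an admissible domain with $2N$ marked points, with $m(Q) \ge M$. Suppose that no marked point is on a side of $Q$, and that each of the two components of the complement of $Q$ carries an even number of them. Then the probability that some path crosses $Q$ is at most $\eps$.
\end{ass}

\subsubsection{\textbf{The theorem}}

\begin{thm}[{\cite[Theorem~5.8]{Kar19}}]
\label{thm: main}
Suppose that the standing assumptions, Assumptions~\ref{ass: local} and~\ref{ass: approx}, and one of Assumptions~\ref{ass: no visits} and~\ref{ass: C'} hold. Then the local-to-global multiple SLE with partition functions $\PartF_N$ exists. For every convergent sequence $(\Lambda_n; p^n) \to (\Lambda; p)$, the laws of the curves $\gamma^n$ converge weakly on $X(\cD)^N$ to $\mu_x$. If moreover the prime ends $p$ have radial limits and the convergence is close, then the lattice paths $f_n(\gamma^n)$ converge weakly in $X(\C)^N$ to the local-to-global multiple SLE in $(\Lambda; p)$.
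\end{thm}

\subsection{Proof of Theorem~\ref{thm: main}}

We first remove the restriction to full sequences. Let $f$ be a bounded conformal map of $\D$ and $x$ a configuration. For $\rho < 1$, Assumption~\ref{ass: approx} applies to the Jordan domain uniformized by $f(\rho \, \cdot)$. Letting $\rho = \rho_n \uparrow 1$ slowly enough gives a full sequence with $f_n \to f$ and $x^n \to x$. So every $x$ occurs as a limit, and the gaps in any convergent sequence can be filled. Assumptions~\ref{ass: local} and~\ref{ass: no visits}, when made, therefore hold for all convergent sequences.

\subsubsection{\textbf{The initial segment}}

\begin{lem}
\label{lem: initial}
Every subsequential limit $\gamma$ of $\gamma^n$ has property~(3) of Definition~\ref{def: l2g}. In particular, the law of $\lambda$ depends only on $x$.
\end{lem}

\begin{proof}
Let $U = \{ u \in \cD : \dist(u, J) \ge \delta \}$, and put the pole of $\psi$ at distance less than $\delta$ from $J$. Let $W^n$ and $W$ be the stopped driving functions of Assumption~\ref{ass: local}. Along a further subsequence, we may couple so that $(\gamma^n, W^n) \to (\gamma, W)$ almost surely, and parametrize so that $\gamma^n_1 \to \gamma_1$ uniformly.

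Let $T$ be the exit time of $U$ for $\gamma_1$, and let $t < T$. For large $n$, $\gamma^n_1$ has not exited $U$ by time $t$. The hulls of $\psi(\gamma^n_1[0,t])$ converge to that of $\psi(\gamma_1[0,t])$ in the Carath\'eodory sense, so their capacities converge. The solution of Loewner's equation depends continuously on the time and the driving function. Hence the hull of $\psi(\gamma_1[0,t])$ is the hull of the same capacity in the chain driven by $W$.

Before time $T$, the hulls of $\gamma_1$ are the same seen from the pole of $\psi$ as from the terminal point of $\gamma_1$. They thus grow strictly, by Theorem~\ref{thm: tight}(C). So $\psi(\gamma_1[0,T])$ can be parametrized by capacity, and it then generates the chain driven by $W$. It is therefore the trace of that chain up to the exit time~\cite[Section~4.4]{Law}.
\end{proof}

\subsubsection{\textbf{The induction}}

The induction step rests on the following proposition, which is proved in Section~\ref{subsec: split}. Recall from Theorem~\ref{thm: tight}(C) that, almost surely, either $\lambda = \gamma_1$ or $z$ is not a marked point.

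\begin{prop}
\label{prop: split}
Let $N \ge 2$, and suppose that Theorem~\ref{thm: main} holds for fewer than $N$ curves. Let $\gamma$ be a subsequential limit of $\gamma^n$. Given $\lambda$, the remaining curves (without $\theta$, if $\lambda = \gamma_1$) form independent local-to-global multiple SLEs in $D^+$ and $D^-$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By induction on $N$, we prove the theorem together with the following almost sure property of $\mu_x$.
\begin{itemize}
\item[($*$)] If $\kappa \le 4$, each curve meets $\bdry \D$ only at its end points. If $\kappa > 4$, each curve meets $\bdry \D$ on both sides of its terminal point, arbitrarily close to it.
\end{itemize}

The curves $\gamma^n$ are tight by Theorem~\ref{thm: tight}(C). Let $\gamma$ be a subsequential limit. If $N = 1$, then $\lambda = \gamma_1$. Letting $\delta \downarrow 0$ in Lemma~\ref{lem: initial} shows that this is chordal $\SLE(\kappa)$, which satisfies~($*$). If $N \ge 2$, Lemma~\ref{lem: initial} and Proposition~\ref{prop: split} determine the law of $\gamma$ in terms of $x$. In both cases, the laws of $\gamma^n$ converge to a law $\mu_x$ that depends only on $x$.

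Composing the maps $f_n$ with a M\"obius map shows that $\mu_x$ is M\"obius covariant. Covariance under relabelling follows from the alternating boundary conditions. Theorem~\ref{thm: images} with $g_n = f_n$ gives the convergence of the lattice paths when the approximation is close. By Assumption~\ref{ass: approx}, it also gives the rest of property~(2).

It remains to prove ($*$) and the two claims about $\kappa$ in property~(4), for $N \ge 2$. By Proposition~\ref{prop: split}, each of $\gamma_2, \ldots, \gamma_N$ is the conformal image in $D^\pm$ of a curve satisfying~($*$). Near a point $x_i \in J^\pm$, the domain $D^\pm$ coincides with $\D$, so the conformal map is there a homeomorphism up to the boundary. Hence $\gamma_2, \ldots, \gamma_N$ satisfy~($*$). By relabelling, so does $\gamma_1$.

If $\kappa \le 4$, ($*$) says that $\gamma_1$ meets $J$ only at its terminal point, so $\lambda = \gamma_1$. If $\kappa > 4$, then $\gamma_1$ meets $J$ before its end, because $J$ contains a one-sided neighbourhood of the terminal point. So $z$ is not a marked point.
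\end{proof}

\subsection{Proof of Proposition~\ref{prop: split}}
\label{subsec: split}

By Skorokhod's theorem, assume that $\gamma^n \to \gamma$ almost surely, on the probability space $[0,1]$. We are free to pass to further subsequences.

Let $A^\pm$ be the set of labels of the curves that ought to lie in $D^\pm$. Thus $j \ge 2$ belongs to $A^\pm$ if $x_{2j-1} \in J^\pm$. The label $1$ belongs to the odd side if $z$ is not marked, and to neither side otherwise. The sets $A^\pm$ are determined by $\lambda$, and each has fewer than $N$ elements. A side with $A^\pm = \emptyset$ is ignored below.

\subsubsection*{\textbf{Step 1: cutting the discrete curve}}

By the Borel--Cantelli lemma, along a subsequence there are deterministic $\delta_n \to 0$ such that, almost surely, $\gamma^n_1$ is at distance less than $\delta_n$ from $\gamma_1$ in $X(\cD)$ for all large $n$. Increasing $\delta_n$, we may also assume that $|x^n_i - x_i| < \delta_n / 2$ for all $i$ and, by~\eqref{eq: Beurling}, that all pulled-back edges have diameter less than $\delta_n / 2$.

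Let $t_n$ be the first time when $\gamma^n_1$ is at distance $\delta_n$ from $J$, and let $e_n$ be the edge along which it arrives there. This is not the last edge of the path. Let $\lambda^n$ be the part of $\gamma^n_1$ before $e_n$, and $\theta^n$ the part from $e_n$ on. By DDMP~(i), given $(\lambda^n, e_n)$, the remaining curves $\theta^n, \gamma^n_2, \ldots, \gamma^n_N$ are the pullback of the model in $f_n(\D \setminus \lambda^n)$.

Parametrize so that $\sup |\gamma^n_1 - \gamma_1| < \delta_n$ for large $n$, and let $\tau$ be the hitting time of $J$ by $\gamma_1$. Then $t_n \le \tau$, and $\gamma_1(t) \in J$ for every limit point $t$ of $(t_n)$. Hence $t_n \to \tau$, and almost surely
\begin{equation}
\label{eq: cut}
\lambda^n \to \lambda, \qquad e_n \to z, \qquad \theta^n \to \theta.
\end{equation}

\subsubsection*{\textbf{Step 2: the two groups stay apart}}

Call a subset of $D^\pm$ \emph{tame} if it is connected and at positive distance from $\lambda$. Small half-discs centred on $J^\pm$ are tame. Every compact or tame subset of $D^\pm$ lies in a tame set that contains such a half-disc around a marked point.

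Remove from $\D$ the curve $\lambda^n$ and the remaining curves with labels outside $A^\pm$. We claim that along a subsequence, almost surely for large $n$, the resulting set has a component $G^\pm_n$ such that:
\begin{itemize}
\item[a)] The curves with labels in $A^\pm$ run in $G_n^\pm$. Their end points are the $x^n_i$ with $x_i \in J^\pm$, together with the tip of $\lambda^n$ if $1 \in A^\pm$.
\item[b)] Each tame subset of $D^\pm$ lies in $G^\pm_n$ for all large $n$.
\end{itemize}

If $\lambda = \gamma_1$, take for $G^\pm_n$ the two sides of $\gamma^n_1$. Then (a) holds by planarity, and (b) holds because a tame set eventually misses $\gamma^n_1$. Under Assumption~\ref{ass: no visits}, Fatou's lemma shows that $\gamma_1$ meets $\bdry \D$ only at its end points, so this is the only case. We may thus suppose that Assumption~\ref{ass: C'} holds, and treat the case that $z$ is not marked.

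Let $c_n$ be the arc that follows $e_n$ from the tip of $\lambda^n$ until time $t_n$, and then goes straight to a nearest point $z_n$ of $J$. Then $c_n \subset \cB(z_n, 2\delta_n)$ and $z_n \to z$. As $\lambda^n$ stays farther than $\delta_n$ from $J$, the union $\lambda^n \cup c_n$ is a cross cut of $\D$.

Suppose that $\cB(z_n, \sqrt{\delta_n})$ contains none of the points $x^n_i$. This event is determined by $(\lambda^n, e_n)$, and it occurs for all large $n$ if $z$ is not marked. One side $O_n$ of the cross cut then carries an even number of the points $x^n_2, \ldots, x^n_{2N}$; call the other side $O'_n$. For $3\delta_n \le s \le \sqrt{\delta_n}$, follow the circle $\bdry B(z_n, s)$ from $\bdry \D$ into $O_n$ until it first meets the cross cut, necessarily on $\lambda^n$. Call this arc $\sigma_s$. The arcs $\sigma_s$ are disjoint, nested cross cuts of $O_n$. The region $Q_n$ between the innermost and the outermost one is a boundary quadrilateral of $\D \setminus \lambda^n$, and
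\[
m(Q_n) \ge \int_{3\delta_n}^{\sqrt{\delta_n}} \frac{\ud s}{2 \pi s} \longrightarrow \infty.
\]
It separates the marked points of $O_n$, which are even in number, from the other marked points and the tip. By Assumption~\ref{ass: C'}, the probability that $Q_n$ is defined and crossed tends to zero. Along a subsequence, this almost surely happens only finitely often.

Suppose that $Q_n$ is not crossed. A curve with an end point on the even side then never reaches $\sigma_{3\delta_n}$. So it has both end points on that side, and it avoids $O'_n \cup c_n$. The other curves never reach $\sigma_{\sqrt{\delta_n}}$, so they avoid the part $O''_n$ of $O_n$ beyond that arc. Let $G^\pm_n$ be the component containing $O''_n$ for the even side, and the one containing $O'_n$ for the odd side. The latter also contains $c_n$, apart from its end points. Then (a) holds. A tame set eventually misses both $\lambda^n$ and $\cB(z_n, \sqrt{\delta_n})$. If it contains a half-disc around a marked point, it then lies in $O''_n$ or $O'_n$, according to its side. This gives~(b).

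\subsubsection*{\textbf{Step 3: the remaining domains converge closely}}

Fix a realization, and a sign, which we drop from $D^\pm$ and $G_n^\pm$. By~(b), each compact subset of $D$ eventually lies in $G_n$. By~\eqref{eq: cut}, each point of $\bdry D \subset \lambda \cup \bdry \D$ is a limit of points outside $G_n$, and hence a limit of points of $\bdry G_n$. Carath\'eodory's kernel theorem~\cite[Theorem~1.8]{Pom} gives uniformizations $g_n : \D \to G_n$ converging to $g : \D \to D$. Each $g_n$ is continuous on $\cD$, since $G_n$ is bounded by finitely many arcs.

Let $a$ be a marked point of $D$, and let $r > 0$ be small. We construct the path required for closeness.
\begin{itemize}
\item If $a = x_i$, take a tame half-disc around $a$ inside $B(a,r)$, and a point $w_r$ in it. Join $x^n_i$ to $w_r$ by a segment.
\item If $a = z$, take a point of $J^\pm$ within distance $r/2$ of $z$, a tame half-disc around it inside $B(z,r)$, and a point $w_r$ in this half-disc. From the tip of $\lambda^n$, follow $c_n$ until the distance to $J$ is $\delta_n / 2$. Continue parallel to $J$ to the half-disc, and then go to $w_r$. The middle part misses $\lambda^n$ and so lies in $O'_n$.
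\end{itemize}
In both cases the path lies in $G_n \cap B(a,r)$ for all large $n$.

The same paths show that the marked points converge. The arc $J^\pm$, extended slightly past its closed end, is a free boundary arc of $D$, which $g^{-1}$ maps homeomorphically to an arc of $\bdry \D$. So the marked points $a$ of $D$ correspond to distinct points $y_a \in \bdry \D$, where $y_z$ is an end of that arc. Taking the half-discs small enough, we have $g^{-1}(w_r) \to y_a$ as $r \downarrow 0$. Let $y^n_a \in \bdry \D$ correspond under $g_n$ to the matching marked point of $G_n$. By~\eqref{eq: Beurling}, $|y^n_a - g_n^{-1}(w_r)| \le C \sqrt{r}$ for large $n$, with $C$ independent of $n$ and $r$. Since $g_n^{-1}(w_r) \to g^{-1}(w_r)$, we get $y^n_a \to y_a$. Thus $G_n \to D$ closely, as marked domains.

By the DDMP and~(a), the domains $f_n(G_n)$ are admissible. With the uniformizations $f_n \circ g_n \to f \circ g$, they form a convergent sequence with fewer than $N$ curves. By the induction hypothesis, the laws of their curves in the disc converge to $\mu_y$. Now apply Theorem~\ref{thm: images} with the maps $g_n$. We conclude that, almost surely,
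\begin{equation}
\label{eq: pathwise}
\text{the model in $f_n(G^\pm_n)$, pulled back by $f_n$, converges weakly to $\nu^\pm_\lambda$,}
\end{equation}
where $\nu^\pm_\lambda$ denotes the local-to-global multiple SLE in $D^\pm$. By property~(2) for fewer curves, $\nu_\lambda^\pm$ depends only on $\lambda$ and the fixed configuration $x$.

\subsubsection*{\textbf{Step 4: the conditional laws}}

Fix possible values of the label sets $A^+$ and $A^-$, and let $E \in \sigma(\lambda)$ be the event that they occur. Let $Y^\pm_n$ consist of the remaining discrete curves with labels in the fixed set $A^\pm$. Let $X^\pm_n$ consist of $\lambda^n$, $e_n$ and all the other remaining curves. By~\eqref{eq: cut}, $(X^\pm_n, Y^\pm_n)$ converges almost surely to the corresponding pair $(X^\pm, Y^\pm)$ for $\gamma$.

Let $\varphi^\pm$ be bounded and continuous. By the DDMP and~(a), on $E$ and for large $n$, the conditional law of $Y^\pm_n$ given $X^\pm_n$ is the discrete law in~\eqref{eq: pathwise}. So
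\[
\EX [ \varphi^\pm (Y^\pm_n) \mid X^\pm_n ] \to \nu^\pm_\lambda [\varphi^\pm] \qquad \text{almost surely on } E.
\]
By Lemma~\ref{lem: cond}(i), $\ind_E \, \nu^\pm_\lambda [\varphi^\pm]$ is almost surely a Borel function of $\lambda$. By Lemma~\ref{lem: cond}(ii) and bounded convergence,
\[
\EX [ \varphi^\pm (Y^\pm) \mid X^\pm ] = \nu^\pm_\lambda [\varphi^\pm] \qquad \text{almost surely on } E.
\]
The variable $X^\pm$ includes $\lambda$ and $Y^\mp$. Conditioning first on $X^+$ and then on $X^-$, we obtain on $E$
\[
\EX [ \varphi^+ (Y^+) \, \varphi^- (Y^-) \mid \lambda ] = \nu^+_\lambda [\varphi^+] \; \EX [ \varphi^- (Y^-) \mid \lambda ] = \nu^+_\lambda [\varphi^+] \; \nu^-_\lambda [\varphi^-].
\]
The finitely many events $E$ cover the probability space up to a null set, so the conditional law given $\lambda$ is $\nu^+_\lambda \otimes \nu^-_\lambda$. \qed

\appendix

\section{On conditional expectations}
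\label{app}

\begin{lem}
\label{lem: cond}
Consider random variables on the probability space $[0,1]$, with values in Polish spaces.
\begin{itemize}
\item[i)] If a real random variable $H$ is almost surely a function of $X$, then it is almost surely a Borel function of $X$.
\item[ii)] Let $(X_n, Y_n) \to (X, Y)$ almost surely, let $\varphi$ be bounded and continuous, and put $H_n = \EX [ \varphi(Y_n) \mid X_n ]$. Then $\EX [ F(X) H_n ] \to \EX [ F(X) \varphi(Y) ]$ for every bounded Borel function $F$.
\end{itemize}
\end{lem}

\begin{proof}
For~(i), Lusin's theorem gives increasing compact sets $C_k \subset [0,1]$, of measure tending to one and avoiding the exceptional set, on which $X$ and $H$ are continuous. On each compact set $X(C_k)$, the function that expresses $H$ in terms of $X$ has a compact graph and is thus continuous. It is therefore Borel on their union.

For~(ii), first let $F$ be continuous. Then
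\[
\EX [ F(X) H_n ] = \EX [ F(X_n) H_n ] + o(1) = \EX [ F(X_n) \varphi(Y_n) ] + o(1) \to \EX [ F(X) \varphi(Y) ].
\]
The general case follows because the $H_n$ are uniformly bounded and bounded continuous functions are dense in $L^1$ of the law of $X$.
\end{proof}

\end{document}
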